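\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\DeclareMathOperator{\RE}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fixed Point Composition C*-algebras and Dilations]{Fixed Point Composition C*-algebras and Dilations of the Half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF_\zeta$ be the set of composition operators on $H^2(\ID)$ whose symbols are linear-fractional non-automorphisms fixing $\zeta\in\IT$. Quertermous proved that $C^*(\cF_\zeta)/\cK$ and, for non-parabolic $C_\varphi\in\cF_\zeta$, $C^*(C_\varphi,\cK)/\cK$ are unitized crossed products of $C_0([0,1])$. We give a short, self-contained proof that applies to every nonempty subset of $\cF_\zeta$. The Laplace transform turns each generator into a Hilbert--Schmidt perturbation of a weighted dilation on $L^2(0,\infty)$, and an average over the dual group shows that the weighted dilations represent the crossed product faithfully in the Calkin algebra. We also recover the structure of the algebras obtained by adjoining the unilateral shift.
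\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An analytic map $\varphi$ of the unit disk $\ID$ into itself acts boundedly on the Hardy space $H^2(\ID)$ through the composition operator $C_\varphi F=F\circ\varphi$. When $\varphi$ is linear-fractional, the C$^*$-algebras generated by $C_\varphi$ together with the compact operators $\cK$ or the shift $T_z$ have concrete descriptions modulo $\cK$. Jury treated the automorphisms of $\ID$ \cite{JuryG,JuryF}. Kriete, MacCluer, and Moorhouse treated the non-automorphisms that move one point of the unit circle $\IT$ to a different one \cite{KMM07} and the parabolic non-automorphisms \cite{KMM10}.

The remaining non-compact case, that of a non-parabolic non-automorphism with a fixed point on $\IT$, was settled by Quertermous \cite{Q}. For $\zeta\in\IT$, write $\cF_\zeta$ for the set of all $C_\varphi$ such that $\varphi$ is a linear-fractional self-map of $\ID$, is not an automorphism, and fixes $\zeta$. Her main results \cite[Theorems 4.5--4.7]{Q} identify
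\[
C^*(\cF_\zeta)/\cK,\qquad C^*(C_\varphi,\cK)/\cK,\qquad C^*(C_{\varphi_1},\ldots,C_{\varphi_n},\cK)/\cK
\]
with the unitizations of crossed products of $C_0([0,1])$ by the discrete groups $\IR^+$, $\IZ$, and $\IZ^n$. Here $C_0([0,1])=\{f\in C([0,1]):f(0)=0\}$ and $\IR^+$ is the multiplicative group of positive numbers. The second result assumes that $\varphi'(\zeta)\neq1$, and the third that the numbers $\ln\varphi_j'(\zeta)$ are independent over $\IZ$.

The proof in \cite{Q} has three stages. An analytic continuation argument first locates further composition operators in $C^*(C_\varphi,\cK)$. The algebra is then placed inside a larger one, generated by parabolic composition operators and the unitary parts of automorphic ones. Finally, the larger algebra is recognized as a crossed product by the isomorphism theorem for topologically free actions \cite{AL,Karlovich}, and the original algebra is identified within it. These stages draw on the adjoint formula and Toeplitz relations of \cite{KMM07}, the parabolic structure theorem of \cite{KMM10}, and the polar decomposition results of \cite{BM,JuryG}. The later extensions by Sarvestani and Amini \cite{SA} take the theorems of \cite{Q} as their starting point, and we know of no other proof.

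In this paper, we prove these theorems without any of the results just listed. We write down a representation of the crossed product by multiplications and dilations on $L^2(0,\infty)$, and we check that, modulo $\cK$, it is injective and has the right range. The tools are the Laplace transform, the Stone--Weierstrass theorem, and basic facts about dual groups and crossed products, all recalled in Section \ref{prelim}.

The two main devices have earlier sources. On the half-plane, the description of affine composition operators as multiplications and weighted dilations is well known; see Schroderus \cite{Schroderus} and Chalendar and Partington \cite[Section 3]{CP}. G\"ul \cite{Gul} used Fourier multipliers to study parabolic and quasi-parabolic composition operators modulo $\cK$. Averaging over a dual group is the standard method behind gauge-invariant uniqueness theorems, as in \cite{aHR}, and our way of implementing the dual action is close in spirit to Cowen's proof of circular symmetry for spectra of composition operators \cite{Cowen}. What we add is the observation that these devices together give the structure theorems directly.

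In Section \ref{model}, we express the members of $\cF_\zeta$ as compact perturbations of weighted dilations and show that $C^*(\cF_\zeta)$ contains $\cK$. In Section \ref{structure}, we prove one structure theorem for all nonempty subsets of $\cF_\zeta$ and read off the three results of Quertermous. Section \ref{shift}, which is not needed for those results, treats the algebras in \cite{Q} that involve the shift or the unitary parts of automorphic composition operators.

\section{Preliminaries}\label{prelim}

Throughout, $\zeta\in\IT$ is fixed, $C^*(\,\cdot\,)$ denotes the unital C$^*$-algebra generated by a set, and $[T]$ is the image of an operator $T$ in the Calkin algebra.

\subsection{The Disk, the Half-plane, and the Half-line}

The variables $z\in\ID$ and $w\in\Upsilon:=\{w\in\IC:\RE w>0\}$ will always be related by
\[
w=\frac{\zeta+z}{\zeta-z},\qquad z=\zeta\,\frac{w-1}{w+1}.
\]
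Since $\zeta$ corresponds to $\infty$, the linear-fractional self-maps of $\ID$ that fix $\zeta$ correspond to the affine self-maps of $\Upsilon$, which are
\[
w\mapsto \frac{w+a}{t},\qquad \RE a\geq0,\quad t>0.
\]
Let $\psi_{a,t}$ be the corresponding self-map of $\ID$. It is an automorphism exactly when $\RE a=0$. From $\zeta-z=2\zeta/(w+1)$ we get
\[
\frac{\zeta-\psi_{a,t}(z)}{\zeta-z}=\frac{t(w+1)}{w+a+t},
\]
and so
\begin{equation}\label{param}
\psi_{a,t}'(\zeta)=t,\qquad \cF_\zeta=\{C_{\psi_{a,t}}:a\in\Upsilon,\ t>0\}.
\end{equation}

For $h\in L^2:=L^2(0,\infty)$, set
\[
\hat h(w)=\int_0^\infty h(u)e^{-wu}\,du,\qquad (Vh)(z)=\frac{w+1}{\sqrt2}\,\hat h(w).
\]
The Paley--Wiener theorem says that $V$ is a unitary operator from $L^2$ onto $H^2(\ID)$. To verify this, let $k_z$ be the reproducing kernel of $H^2(\ID)$ at $z$, and put $h_z(u)=2^{-1/2}(\overline w+1)e^{-\overline wu}$. Then
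\[
\langle h_z,h_{z'}\rangle=\frac{(\overline w+1)(w'+1)}{2(\overline w+w')}=\frac1{1-\overline zz'}=\langle k_z,k_{z'}\rangle .
\]
Both families have dense span, the first because the Laplace transform is injective. Hence $h_z\mapsto k_z$ extends to a unitary operator, which sends $h$ to the function $z\mapsto\langle h,h_z\rangle=(Vh)(z)$.

From now on we use $V$ to identify operators on $L^2$ with operators on $H^2(\ID)$. For $t>0$ and a bounded continuous function $f$ on $(0,1]$, define
\begin{gather*}
(M_fh)(u)=f(e^{-u})h(u),\qquad (D_th)(u)=t^{1/2}h(tu),\\
(Jh)(u)=\int_0^ue^{-(u-v)}h(v)\,dv.
\end{gather*}
We write $x$ for the coordinate on $[0,1]$, so that $M_{x^a}$ is multiplication by $e^{-au}$. As $J$ is convolution with $e^{-u}$, it acts on $H^2(\ID)$ as multiplication by $1/(w+1)=(1-\overline\zeta z)/2$.

\subsection{Crossed Products and the Dual Action}

Let $G$ be a subgroup of $\IR^+$, given the discrete topology. It acts on $C_0([0,1])$ by
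\[
\beta_t(f)(x)=f(x^t).
\]
The crossed product $\cB_G:=C_0([0,1])\rtimes_\beta G$ is the completion, in the universal C$^*$-norm, of the finite sums $\sum_{t\in G}f_t\chi_t$ with $f_t\in C_0([0,1])$ and operations
\[
(f\chi_s)(g\chi_t)=f\beta_s(g)\chi_{st},\qquad (f\chi_t)^*=\beta_{1/t}(\overline f)\chi_{1/t};
\]
see \cite[Chapter 2]{Williams}. Let $\tB_G$ be $\cB_G$ with an identity adjoined. One has $\|f\chi_t\|=\|f\|_\infty$, and we identify $f\chi_1$ with $f$. Thus $\tB_G$ contains $\IC1+C_0([0,1])=C([0,1])$.

The operators $D_t$ form a unitary representation of $G$, and $D_tM_fD_t^*=M_{\beta_t(f)}$. By the universal property, there is a unital $*$-homomorphism
\[
\pi:\tB_G\to\cB(L^2),\qquad \pi(f\chi_t)=M_fD_t.
\]

Let $\widehat G$ be the compact dual group of $G$. By Pontryagin duality, a subgroup of $\widehat G$ that separates the points of $G$ is dense \cite[Section 2.1]{Rudin}. The universal property gives, for each $\xi\in\widehat G$, an automorphism $\theta_\xi$ of $\tB_G$ with $\theta_\xi(f\chi_t)=\xi(t)f\chi_t$. The map $\xi\mapsto\theta_\xi(b)$ is norm continuous for finite sums $b$, and hence for all $b$. Using normalized Haar measure, define the contraction
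\[
E(b)=\int_{\widehat G}\theta_\xi(b)\,d\xi .
\]
It fixes $C([0,1])$ and annihilates $f\chi_t$ for $t\neq1$. Consequently,
\begin{equation}\label{expect}
E(\tB_G)=C([0,1]),\qquad\text{and}\qquad E(b^*b)=0\ \text{ implies }\ b=0.
\end{equation}
For the second assertion, let $\omega$ be any state. The function $\xi\mapsto\omega(\theta_\xi(b^*b))$ is continuous and nonnegative and has integral zero. It therefore vanishes at the trivial character, which gives $\omega(b^*b)=0$.

We note that $\cB_G$ is not unital, so there is no ambiguity in calling $\tB_G$ its unitization. Indeed, an identity of $\cB_G$ would be fixed by every $\theta_\xi$ and so would lie in $E(\cB_G)=C_0([0,1])$, which has no identity.

\section{The Operators in $\cF_\zeta$ as Weighted Dilations}\label{model}

We begin with an exact formula for $C_{\psi_{a,t}}$ on the half-line.

\begin{lemma}\label{formula}
If $\RE a\geq0$ and $t>0$, then
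\begin{equation}\label{exact}
C_{\psi_{a,t}}=t^{-1/2}\bigl(I+(a+t-1)J\bigr)M_{x^a}D_t .
\end{equation}
If $\RE a>0$, then $JM_{x^a}$ is Hilbert--Schmidt, and so $[C_{\psi_{a,t}}]=t^{-1/2}[M_{x^a}D_t]$.
\end{lemma}

\begin{proof}
Let $h\in L^2$ and $g=t^{-1/2}M_{x^a}D_th$. Then $g(u)=e^{-au}h(tu)$, so $\hat g(w)=t^{-1}\hat h((w+a)/t)$. Therefore
\begin{equation}\label{pointwise}
(Vh)(\psi_{a,t}(z))=\frac1{\sqrt2}\Bigl(\frac{w+a}t+1\Bigr)\hat h\Bigl(\frac{w+a}t\Bigr)=\frac{w+a+t}{w+1}\,(Vg)(z).
\end{equation}
This is \eqref{exact}, since the last fraction equals $1+(a+t-1)/(w+1)$. If $\RE a>0$, the integral kernel of $JM_{x^a}$ satisfies
\[
\int_0^\infty\!\!\int_v^\infty\bigl|e^{-(u-v)}e^{-av}\bigr|^2\,du\,dv=\frac1{4\RE a}<\infty.\qedhere
\]
\end{proof}

The compact operators are not listed among the generators of $C^*(\cF_\zeta)$. The same computation shows that they are present.

\begin{lemma}\label{compacts}
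The algebra $C^*(\cF_\zeta)$ contains $\cK$.
\end{lemma}

\begin{proof}
Let $P:F\mapsto F(0)$ be the projection onto the constants. For $t>1$, take $a=t-1$ and $\psi=\psi_{a,t}$, so that $\psi(z)=\zeta(w-1)/(w+a+t)$. Multiplying \eqref{pointwise} by $\psi(z)$ gives
\[
C_\psi(z\,Vh)=z\,Vg,\qquad\text{where }\|g\|\leq t^{-1/2}\|h\|.
\]
Thus $C_\psi$ has norm at most $t^{-1/2}$ on $zH^2(\ID)$. As $C_\psi1=1$, it follows that $\|C_\psi-P\|\leq t^{-1/2}$. Letting $t\to\infty$, we obtain $P\in C^*(\cF_\zeta)$.

For $C_\varphi,C_\sigma\in\cF_\zeta$, the algebra therefore contains
\[
C_\varphi^*PC_\sigma=\langle\,\cdot\,,k_{\sigma(0)}\rangle k_{\varphi(0)}.
\]
The points $\varphi(0)$ fill $\ID$, because the numbers $(1+a)/t$ with $a\in\Upsilon$ and $t>0$ fill $\Upsilon$. Since the kernels have dense span, these rank-one operators span a dense subspace of $\cK$.
\end{proof}

\section{The Structure of $C^*(\cS,\cK)/\cK$ for $\cS\subseteq\cF_\zeta$}\label{structure}

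\subsection{An Arbitrary Set of Generators}

We first show that nothing is lost when $\pi$ is followed by the quotient map onto the Calkin algebra.

\begin{lemma}\label{faithful}
Let $G$ be a subgroup of $\IR^+$. If $b\in\tB_G$ and $\pi(b)$ is compact, then $b=0$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the closed ideal $\pi^{-1}(\cK)$. For $\lambda\in\IR$, let $\xi_\lambda$ be the character $t\mapsto t^{i\lambda}$ of $G$, and let $W_\lambda$ be the unitary operator of multiplication by $u^{i\lambda}$ on $L^2$. Then $W_\lambda^*M_fD_tW_\lambda=t^{i\lambda}M_fD_t$, so
\[
\pi(\theta_{\xi_\lambda}(c))=W_\lambda^*\pi(c)W_\lambda\qquad\text{for all }c\in\tB_G.
\]
Hence each $\theta_{\xi_\lambda}$ maps $\mathcal I$ into itself. The characters $\xi_\lambda$ form a group that separates the points of $G$, so they are dense in $\widehat G$. Thus every $\theta_\xi$ maps $\mathcal I$ into itself, and so does $E$.

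Now let $b\in\mathcal I$ and $f=E(b^*b)$. Then $f\in C([0,1])$ and $M_f=\pi(f)$ is compact. If $f$ were nonzero, $M_f$ would be bounded below on the infinite-dimensional space of functions supported in some interval. So $f=0$, and $b=0$ by \eqref{expect}.
\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{main}
Let $\cS$ be a nonempty subset of $\cF_\zeta$, and let $G$ be the discrete subgroup of $\IR^+$ generated by $\{\varphi'(\zeta):C_\varphi\in\cS\}$, that is, the group these numbers generate, with the discrete topology. Then $b\mapsto[\pi(b)]$ is an isometric $*$-isomorphism from the unitization of $C_0([0,1])\rtimes_\beta G$ onto $C^*(\cS,\cK)/\cK$. It sends $t^{-1/2}x^a\chi_t$ to $[C_{\psi_{a,t}}]$ for all $a\in\Upsilon$ and $t\in G$.
\end{theorem}

\begin{proof}
The map is injective by Lemma \ref{faithful}, and hence isometric. The last statement is Lemma \ref{formula}. It remains to show that the elements $x^a\chi_t$ with $C_{\psi_{a,t}}\in\cS$ generate $\tB_G$ as a unital C$^*$-algebra. Let $\mathcal D$ be the unital C$^*$-algebra that they generate.

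For any one of these generators, $(x^a\chi_t)(x^a\chi_t)^*=x^{2\RE a}$. This function separates the points of $[0,1]$, so $C([0,1])\subseteq\mathcal D$ by the Stone--Weierstrass theorem. Set
\[
H=\{t\in G: f\chi_t\in\mathcal D\text{ for all }f\in C_0([0,1])\}.
\]
Then $1\in H$. Taking adjoints shows that $H$ is closed under inverses. It is also closed under products, since each function in $C_0([0,1])$ is a product of two such functions. So $H$ is a group.

If $C_{\psi_{a,t}}\in\cS$ and $f\in C_0([0,1])$ vanishes near $0$, then
\[
f\chi_t=(fx^{-a})(x^a\chi_t)\in\mathcal D.
\]
These $f$ are dense in $C_0([0,1])$, so $t\in H$. By \eqref{param}, such $t$ generate $G$. Therefore $H=G$ and $\mathcal D=\tB_G$.
\end{proof}

\subsection{The Algebras $C^*(\cF_\zeta)$, $C^*(C_\varphi,\cK)$, and $C^*(C_{\varphi_1},\ldots,C_{\varphi_n},\cK)$}

The theorems of Quertermous follow by computing $G$.

\begin{theorem}[{\cite[Theorems 4.5--4.7]{Q}}]\label{cases}
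Let $\zeta\in\IT$.
\begin{enumerate}
\item The algebra $C^*(\cF_\zeta)$ contains $\cK$, and $C^*(\cF_\zeta)/\cK$ is isometrically $*$-isomorphic to the unitization of $C_0([0,1])\rtimes\IR^+$, where $\IR^+$ is discrete and $t$ acts by $f(x)\mapsto f(x^t)$.
\item If $C_\varphi\in\cF_\zeta$ and $t=\varphi'(\zeta)\neq1$, then $C^*(C_\varphi,\cK)/\cK$ is isometrically $*$-isomorphic to the unitization of $C_0([0,1])\rtimes\IZ$, where $m$ acts by $f(x)\mapsto f(x^{t^m})$.
\item Let $C_{\varphi_1},\ldots,C_{\varphi_n}\in\cF_\zeta$ and $t_j=\varphi_j'(\zeta)$. If $\ln t_1,\ldots,\ln t_n$ are linearly independent over $\IZ$, then $C^*(C_{\varphi_1},\ldots,C_{\varphi_n},\cK)/\cK$ is isometrically $*$-isomorphic to the unitization of $C_0([0,1])\rtimes\IZ^n$, where $(m_1,\ldots,m_n)$ acts by $f(x)\mapsto f(x^{t_1^{m_1}\cdots t_n^{m_n}})$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), $C^*(\cF_\zeta)=C^*(\cF_\zeta,\cK)$ by Lemma \ref{compacts}, and $G=\IR^+$ by \eqref{param}. In (3), the hypothesis says that $(m_1,\ldots,m_n)\mapsto t_1^{m_1}\cdots t_n^{m_n}$ is an isomorphism of $\IZ^n$ onto $G$. Theorem \ref{main} now gives both statements, and (2) is the case $n=1$ of (3).
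\end{proof}

Two facts that serve as inputs in \cite{Q} are also contained in Theorem \ref{main}. Taking $G=\{1\}$ gives $C^*(C_\rho,\cK)/\cK\cong C([0,1])$ for a parabolic non-automorphism $\rho$, as in \cite[Theorem 3]{KMM10}. The last statement of the theorem shows that $C^*(\cS,\cK)$ contains every $C_\psi\in\cF_\zeta$ with $\psi'(\zeta)\in G$, which for a single generator is the sufficiency part of \cite[Theorem 3.4]{Q}.

\section{The Shift and the Unitary Operators $U_\gamma$}\label{shift}

Let $T_f$ be the Toeplitz operator with symbol $f$, and let $C_\zeta(\IT)$ be the ideal of functions in $C(\IT)$ that vanish at $\zeta$. We use Coburn's theorem \cite{Coburn}: $C^*(T_z)$ contains $\cK$, and $f\mapsto[T_f]$ is a $*$-isomorphism of $C(\IT)$ onto $C^*(T_z)/\cK$. The next result contains \cite[Corollaries 6.5 and 6.6]{Q} and their extension to finitely many generators in \cite[Section 3]{SA}.

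\begin{corollary}\label{toeplitz}
With $\cS$ and $G$ as in Theorem \ref{main}, $C^*(T_z,\cS)/\cK$ is isometrically $*$-isomorphic to the unitization of $C_\zeta(\IT)\oplus(C_0([0,1])\rtimes_\beta G)$.
\end{corollary}

\begin{proof}
The span of $x,x^2,\ldots$ is dense in $C_0([0,1])$, so Lemma \ref{formula} gives $[J][\pi(b)]=0$ for all $b\in\cB_G$. Also, $J=T_{(1-\overline\zeta z)/2}$, and the multiples of $1-\overline\zeta z$ are dense in $C_\zeta(\IT)$. Hence $[T_f][\pi(b)]=0$ for $f\in C_\zeta(\IT)$. Taking adjoints, we have
\begin{equation}\label{orth}
[T_f][\pi(b)]=0=[\pi(b)][T_f]\qquad\text{for all }f\in C_\zeta(\IT),\ b\in\cB_G.
\end{equation}
Thus $(f,b)\mapsto[T_f]+[\pi(b)]$ is a $*$-homomorphism on $C_\zeta(\IT)\oplus\cB_G$. It is injective, since it is injective on each summand and any element $y$ common to the two images has $y^*y=0$. The direct sum is not unital, so the range does not contain $[I]$, and the extension to the unitization is again injective. By Theorem \ref{main} and Coburn's theorem, the range of this extension is $C^*(T_z,\cS)/\cK$.
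\end{proof}

\begin{remark}
Theorem \ref{main} also yields \cite[Theorem 4.4]{Q}. That result concerns a group $\Gamma$ of automorphisms fixing $\zeta$ on which $\gamma\mapsto\gamma'(\zeta)$ is injective. It identifies the unital C$^*$-algebra generated by the cosets $[C_\rho U_\gamma]$, where $\gamma\in\Gamma$, $\rho=\psi_{c,1}$ with $c\in\Upsilon$, and $U_\gamma=(C_\gamma C_\gamma^*)^{-1/2}C_\gamma$ is the unitary part of $C_\gamma$.

Write $\gamma=\psi_{a,t}$ with $\RE a=0$. Since $M_{x^a}D_t$ is unitary, \eqref{exact} gives $C_\gamma C_\gamma^*=t^{-1}RR^*$ with $R=I+(a+t-1)J$. By \eqref{orth}, $[C_\rho][J]=[C_\rho][J^*]=0$, so $[C_\rho][C_\gamma C_\gamma^*]=t^{-1}[C_\rho]$. The functional calculus now gives
\[
[C_\rho U_\gamma]=t^{1/2}[C_\rho C_\gamma]=t^{1/2}[C_{\gamma\circ\rho}].
\]
Each $C_{\gamma\circ\rho}$ lies in $\cF_\zeta$, and $(\gamma\circ\rho)'(\zeta)=\gamma'(\zeta)$. By Theorem \ref{main}, the algebra in question is the unitization of $C_0([0,1])\rtimes\Gamma$, where $\Gamma$ is discrete and $\gamma$ acts by $\beta_{\gamma'(\zeta)}$.
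\end{remark}

\end{document}
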